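# Peak position and multiphoton threshold of the current in irradiated resonant tunneling diodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate, with proved error bounds, the photoassisted current through a narrow resonance whose emitter is exposed to the laser field. Multiphoton processes and the mixing of wave numbers are kept to all orders. We obtain the satellite intensities in closed form, with an error that does not grow with the number of photons. We prove that the main peak of the light-induced current stays at the dark threshold, from linear response to the multiphoton limit. The current threshold behaves differently. In a uniform field its multiphoton shift is $eFv_F/\omega+e^2F^2/2m\omega^2$, so multiphoton processes alone do not make it independent of frequency.

---

Resonant tunneling diodes respond to far-infrared light, which makes them of interest as detectors and as a testing ground for photoassisted tunneling (PAT) [1]. The experiments of Chitta *et al.* [2] showed two unexpected features: neither the current threshold nor the main peak of the light-induced current $\Delta J$ moved with the frequency. A similar lack of frequency dependence was later read as the absence of PAT [3]. Iñarrea, Aguado and Platero [4] attributed both features to multiphoton PAT. They went beyond the Tien–Gordon (TG) model [5] and a one-photon calculation [6] by treating the diagonal part of the coupling $A\cdot P$ exactly, and the part that mixes wave numbers to first order. Their explanation rests on curves computed at two frequencies.

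The closest analytic work is that of Wagner and Zwerger [7]. They found amplitudes for a $\delta$ barrier with ac fields in the leads, identified the $\omega^{-1}$ and $\omega^{-2}$ scalings, and extended the theory by a Fabry–Perot analogy. Approximations based on Volkov states are standard in strong-field physics [8], and laser-assisted decay has been treated semiclassically [9]. Floquet scattering theory [10] gives numerically exact results for given parameters. Existence and long-time behavior have been established rigorously for a driven metal surface [11]. To our knowledge, none of these works bounds the error of a closed formula uniformly in the number of photons, or proves where the peak and the threshold lie.

In this paper we do both for a narrow resonance, the regime considered in Ref. [4]. We obtain the satellite intensities, Eqs. (13) and (14), the line shape of $\Delta J$ and the position of its peak, Eqs. (20) and (21), and the threshold law, Eq. (23). The results confirm the fixed peak of Ref. [4] and correct its account of the threshold.

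We set $\hbar=m=e=1$. The emitter occupies $z>0$ and is described by

$$
i\partial_t\psi=\tfrac12\Pi^2\psi,\qquad \Pi=-i\partial_z+A(t),\qquad A=u\sin\omega t. \tag{1}
$$

Here $u=F/\omega$ is the quiver velocity in a field of amplitude $F$, and $U_p=u^2/4$ is the ponderomotive energy. The well has one level at $E_r+V(t)$, with $V=V_1\cos\omega t$. A uniform field gives $V_1=FL$, where $L$ is the distance from the emitter interface to the center of the well. A field screened from the emitter gives $u=0$, which is the TG case.

The emitter barrier is represented by the transfer-Hamiltonian coupling: $\psi(0,t)$ equals $\lambda$ times the amplitude in the well. The level also decays into an empty wide-band collector at a rate $\Gamma_R$. The electrons are independent and at zero temperature. The level width is much smaller than $\omega$, so the tunneling rates are given by the golden rule. The field in the emitter is treated exactly.

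The rates follow from the wave that the level sends into the emitter. Consider smooth functions with $\varphi(t+2\pi/\omega)=e^{-2\pi iE_r/\omega}\varphi(t)$. We write $\langle\cdot\rangle$ for the average over a period, $\langle\varphi,\varphi'\rangle=\langle\varphi^*\varphi'\rangle$, and $\|\cdot\|$ for the associated norm. Let $\psi$ be the outgoing solution of (1) with this periodicity and with $\psi(0,t)=\varphi$. Up to terms that decay with $z$, it is a sum of Volkov waves,

$$
\psi\simeq\sum_n r_ne^{ik_nz}v_n(t),\qquad v_n=e^{-\frac i2\int_0^t(k_n+A)^2},\qquad E_n=\frac{k_n^2}{2}=E_r-U_p-n\omega , \tag{2}
$$

with $k_n>0$. We exclude the discrete values of $E_r$ at which a channel opens. Our bounds are uniform near those values. Define

$$
K\varphi=-i\partial_z\psi(0,t),\qquad P=K+A,\qquad R_n[\varphi]=\sqrt{k_n}\,r_n .
$$

We regard $R[\varphi]$ as a vector in $\ell^2$, on which $k$ acts by multiplication by $k_n$.

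For any two solutions, the Wronskian $\langle\psi',\Pi\psi\rangle+\langle\Pi\psi',\psi\rangle$ is independent of $z$. Applied to Volkov waves and to outgoing solutions, this gives

$$
\langle v_m,(k_m+k_n+2A)v_n\rangle=2k_n\delta_{mn},\qquad R_n[\varphi]=\frac{\langle v_n,(P+k_n+A)\varphi\rangle}{2\sqrt{k_n}}, \tag{3}
$$

$$
2\langle R[\varphi],R[\varphi']\rangle=\langle\varphi,P\varphi'\rangle+\langle P\varphi,\varphi'\rangle . \tag{4}
$$

Equation (1) is invariant under time reversal, $\mathcal C\psi(z,t)=\psi^*(z,-t)$, which reverses $\Pi$ and turns outgoing waves into incoming ones. The Wronskian of an incoming and an outgoing solution vanishes, so $P^\dagger\mathcal C=\mathcal CP$.

The outgoing solution is unique. If $\varphi=0$, Eq. (4) gives $r_n=0$, so $\psi$ decays. The momentum flux $\frac12\|\partial_z\psi\|^2+\langle\psi,(i\partial_t-A^2/2)\psi\rangle$ is independent of $z$ and must then vanish. Hence $K\varphi=0$, and $\psi=0$ by Green's formula.

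Existence follows from the usual combined layer-potential argument [12]. Built from the retarded Volkov propagator, the layer operators at $z=0$ have kernels $(t-t')^{-1/2}$ times smooth functions. Their sums over earlier periods converge because no channel is at threshold. The boundary condition thus becomes a Fredholm equation of the second kind, which is injective by the uniqueness just shown and by the flux identity on the side $z<0$. Green's formula then shows that $K-\sqrt{2i\partial_t}$ is bounded on every Sobolev space. In particular, $K$ preserves smoothness and is bounded from $H^1$ to $L^2$, and $K$ plus a constant is Fredholm of index zero.

The amplitude in the well is $g(t)=\exp[-i\int_0^t(E_r+V)]$. The partial widths are therefore

$$
\Gamma_n=\lambda^2|a_n|^2,\qquad a=R[g],\qquad \Gamma_L=\sum_n\Gamma_n .
$$

By time reversal, $\Gamma_n$ is also the rate of entry from channel $n$. The transmission coefficient has a satellite $\Gamma_n\Gamma_R/[(E-E_n)^2+(\Gamma_L+\Gamma_R)^2/4]$ at each $E_n$. Solving the rate equation for the level [13] and summing over parallel momenta [14] gives

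$$
J=\frac1\pi\,\frac{\Gamma_R}{\Gamma_L+\Gamma_R}\sum_n\Gamma_n\,(E_F-E_n)_+ , \tag{5}
$$

where $x_+=\max(x,0)$. Without light, $J=Gx_+$, with

$$
x=E_F-E_r,\qquad G=\frac1\pi\frac{\Gamma_R\lambda^2\kappa}{\Gamma_R+\lambda^2\kappa},\qquad \kappa=\sqrt{2E_r}.
$$

The dark threshold is $x=0$, and $\Delta J=J-Gx_+$.

Equation (5) already suggests why the peak is fixed. At any field, $J$ is convex in $E_F$, while the dark current is linear on each side of $x=0$. As a function of $E_F$, therefore, $\Delta J$ can have a strict local maximum only at the dark threshold. A change of bias, however, moves $E_r$ and changes every $\Gamma_n$, so we need to control the widths.

We now derive the estimate on which all our results rest. A classical electron leaving the well at time $t$ has speed $w(t)=\sqrt{2(E_r+V)}$ and drift velocity $q(t)=w-A$. Let $q_\pm$ be the extreme values of $q$, and put

$$
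c=\tfrac12(q_++q_-),\qquad y=q-c,\qquad d=\max|y|,\qquad b=c-u .
$$

From now on we assume $E_r>V_1$ and $\delta\equiv q_--u=b-d>0$. For $V_1=0$ this means $\kappa>2u$. There is no condition on the number of photons.

Since $-i\partial_z\psi$ is again an outgoing solution, we have

$$
R[K\varphi]=kR[\varphi],\qquad (K+2A)K=2i\partial_t-A^2 . \tag{6}
$$

For a smooth periodic function $f$, define $Df=(K-q)(fg)=(P-w)(fg)$. This measures the departure from classical emission, and $D1$ denotes its value at $f=1$. Using $i\partial_tg=w^2g/2$ and $w=q+A$ in (6), we find the exact relation

$$
(K+2A+c)\,Df=2i\dot f g-D(yf). \tag{7}
$$

This is a Sylvester equation, and we estimate its solution by the standard geometric series [15].

If $\sigma=(K+2A+c)\varphi$ or $\sigma=(K+c)\varphi$, Eq. (4) and $|A|\le u$ give $\|R[\varphi]\|^2+b\|\varphi\|^2\le\|\varphi\|\,\|\sigma\|$. Hence

$$
\|\varphi\|\le\frac{\|\sigma\|}{b},\qquad \|R[\varphi]\|\le\frac{\|\sigma\|}{2\sqrt b}. \tag{8}
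$$

In particular $K+c$ is injective, and therefore invertible. Applying (6) and (8) to $\varphi=(K+c)^{-1}\sigma$ gives, for every smooth $\sigma$,

$$
\|(k+c)^{-1}R[\sigma]\|\le\frac{\|\sigma\|}{2\sqrt b}. \tag{9}
$$

Let $\sigma_j$ be the right side of (7) with $f$ replaced by $y^jf$. By (8),

$$
\|\sigma_j\|\le2d^j\|\dot f\|+2jd^{j-1}\|\dot qf\|+\|\sigma_{j+1}\|/b .
$$

The remainder $b^{-j}\|\sigma_j\|$ tends to zero, because $d<b$ and $K$ is bounded from $H^1$ to $L^2$. Summing the series gives $\|\sigma_0\|\le b\rho(f)$, and so

$$
\|Df\|\le\rho(f),\qquad \|R[Df]\|\le\tfrac12\sqrt b\,\rho(f),\qquad \rho(f)=\frac{2\|\dot f\|}{\delta}+\frac{2\|\dot qf\|}{\delta^2}. \tag{10}
$$

The large phase $\kappa u/\omega$, which counts the photons, does not appear in this bound.

We apply (10) first to the satellite intensities, treating slow and fast channels separately. Fix $k_*<q_-$ and let $\delta_*=q_--k_*$. By (6), $R_n[Df]=R_n[(k_n-q)fg]$. For $k_n\le k_*$ we may take $f=(q-k_n)^{-1}$, which gives

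$$
a_n=-\int_0^\infty e^{sk_n}R_n[De^{-sq}]\,ds .
$$

Minkowski's inequality and (10) then bound the total weight of the slow channels:

$$
\Big(\sum_{k_n\le k_*}|a_n|^2\Big)^{1/2}\le\sqrt b\,\|\dot q\|\left(\frac1{\delta\,\delta_*^2}+\frac1{\delta^2\delta_*}\right). \tag{11}
$$

For the fast channels we need a Bessel inequality, because the $v_n$ are not orthogonal. Take finitely many channels with $k_n>u$, and let $M_{mn}=\langle v_m,v_n\rangle$. Since $A\ge-u$, the first identity in (3) gives the matrix inequality $(k-u)M+M(k-u)\le2k$. Multiplying on the left and on the right by $e^{-s(k-u)}$ and integrating over $s>0$ gives $M\le k/(k-u)$. Therefore

$$
\sum_{k_n>u}\Big(1-\frac u{k_n}\Big)|\langle v_n,\varphi\rangle|^2\le\|\varphi\|^2 . \tag{12}
$$

Now choose $k_*=u+\delta/4$ and insert $Pg=wg+D1$ in (3). For $k_n>k_*$, dropping $D1$ gives

$$
\tilde\Gamma_n=\frac{\lambda^2}{4k_n}\left|\left\langle(w+k_n+A)\,e^{-i\Theta_n}\right\rangle\right|^2, \tag{13}
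$$

$$
\Theta_n=n\omega t+\frac{k_nu}{\omega}\cos\omega t+\frac{V_1}{\omega}\sin\omega t+\frac{U_p}{2\omega}\sin2\omega t .
$$

For $k_n\le k_*$ we set $\tilde\Gamma_n=0$. By (10) and (12), the squared error in the fast amplitudes is at most $\|D1\|^2/\delta\le4\|\dot q\|^2/\delta^5$. By (11), that in the slow amplitudes is at most $(28/9)^2b\|\dot q\|^2/\delta^6$. Since $\delta\le b\le c$, we obtain our first result,

$$
\Big[\sum_n\big(\Gamma_n^{1/2}-\tilde\Gamma_n^{1/2}\big)^2\Big]^{1/2}\le\frac{4\lambda\sqrt c\,\|\dot q\|}{\delta^3}. \tag{14}
$$

Equation (13) has the generalized Bessel form familiar from Ref. [8], and (14) bounds its error in all satellites at once. For $V_1=0$, the error relative to the dark amplitude $\lambda\sqrt\kappa$ is at most $2\sqrt2F/(\kappa-2u)^3$. The small parameter is thus set by $F$, whereas perturbation theory requires a small $\kappa F/\omega^2$.

We turn to the line shape of $\Delta J$. Define

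$$
W=\sqrt{\kappa^2u^2+V_1^2},\qquad \alpha=W/\omega,\qquad \Omega=W+\omega .
$$

We take $E_F/2\le E_r\le2E_F$ and $\Omega/E_F$ below a small absolute constant, with $\alpha$ arbitrary. In the derivation we use units with $\kappa=1$, and all implied constants are absolute. Then $A$, $y$, $w-1$ and $c-1$ are $O(W)$, and $\dot q=O(W\omega)$. By (10), $\|D1\|=O(W)$.

We first find the total width. Since $\mathcal Cg=g$ and $w$ is even, the relation $P^\dagger\mathcal C=\mathcal CP$ gives

$$
\|(P^\dagger-w)g\|=\|D1\|,\qquad\text{so that}\qquad|\langle g,Df\rangle|\le\|D1\|\,\|f\| . \tag{15}
$$

Take the scalar product of $g$ with (7) at $f=1$, and write $K+2A+c=(P-w)+2+O(W)$. Together with (15), this gives $\langle g,D1\rangle=O(W^2)$. Also $\langle w\rangle=1+O(W^2)$, because $\langle V\rangle=0$. Equation (4) then gives

$$
\|a\|^2=1+O(W^2). \tag{16}
$$

Next we find the distribution of the energy absorbed on entering the well, $Z=E_r-k^2/2$, whose values are $U_p+n\omega$. From (7), $K^2(fg)=(q^2f+2i\dot f)g-2A\,Df$. Moreover $E_r-q^2/2=Y+O(W^2)$, where $Y=\kappa A-V$ is a sinusoid of amplitude $W$. Hence

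$$
ZR[fg]=R[(Yf-i\dot f)g]+R[e(f)],\qquad e(f)=(E_r-q^2/2-Y)fg+A\,Df . \tag{17}
$$

Choose $f_s(t)=\exp(i\int_t^{t+s}Y)$, which solves $\partial_sf_s=i(Yf_s-i\dot f_s)$. It satisfies $|f_s-1|\le W|s|$ and $|\dot f_s|\le2W$, so (10) gives $\|e(f_s)\|=O(W^2)$ for all $s$. Differentiating $e^{-isZ}R[f_sg]$ with respect to $s$ and using (17), we get

$$
\langle a,e^{isZ}a\rangle-\langle a,R[f_sg]\rangle=i\int_0^s\big\langle a,e^{i(s-s')Z}R[e(f_{s'})]\big\rangle\,ds'=O(W^2|s|).
$$

The last step uses (9) and the fact that $(k+c)a=R[(q+c)g]+R[D1]$ is bounded, by (4) and (10).

Equations (4) and (15), applied to $f_s-1$, also give

$$
\langle a,R[f_sg]\rangle-\|a\|^2=\langle f_s\rangle-1+O(W^2|s|).
$$

By the addition theorem for the Bessel functions $J_n$,

$$
\langle f_s\rangle=J_0\big(2\alpha\sin(\omega s/2)\big)=\sum_nJ_n^2(\alpha)e^{in\omega s}.
$$

Let $p_n=\Gamma_n/\Gamma_L$, with $p_n=0$ for closed channels. We divide by (16) and remove the phase $e^{isU_p}=1+O(W^2|s|)$. This leaves

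$$
\Big|\sum_n\big[p_n-J_n^2(\alpha)\big]e^{in\omega s}\Big|\le C\min\Big(W^2|s|,\frac{W^2}{\omega},1\Big). \tag{18}
$$

The second and third bounds hold because the left side is periodic in $s$ and at most 2.

To pass from (18) to the current we use

$$
(E_F-|E|)_+=\frac1{2\pi}\int\frac{4\sin^2(E_Fs/2)}{s^2}\,e^{isE}\,ds . \tag{19}
$$

Since $E_n>0$, this function gives exactly the factor $(E_F-E_n)_+$ in (5). Replacing its argument by $E_r-n\omega$ costs at most $U_p$. Replacing $p_n$ by $J_n^2(\alpha)$ then costs $O(W^2\ln(1/\Omega))$, by (18) and (19).

The function $(E_F-|E_r-n\omega|)_+$ differs from $(x+n\omega)_+$ by at most $(n\omega)^2/2E_r$. Since $\sum_nJ_n^2(\alpha)(n\omega)^2=W^2/2$, that replacement costs $O(W^2)$. So does replacing $\Gamma_L$ by its dark value, by (16). Using $J_{-n}^2=J_n^2$ and restoring $\kappa$, we obtain our second result,

$$
\left|\frac{\Delta J}{G}-\Phi(x)\right|\le C\,\frac{W^2}{E_F}\ln\frac{E_F}{\Omega},\qquad \Phi(x)=\sum_{n\ge1}J_n^2(\alpha)\,(n\omega-|x|)_+ . \tag{20}
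$$

The scaling variable $\alpha$ combines those of Refs. [5] and [7]. What is new in (20) is the error bound, which holds for every $\alpha$.

This bound fixes the position of the peak. We let the bias move $E_r$ at fixed $E_F$, and allow $\lambda$ and $\Gamma_R$ to vary as long as $|d\ln G/dE_r|\le C/E_F$. At fixed $W$,

$$
\Phi(0)-\Phi(x)=\sum_{n\ge1}J_n^2(\alpha)\min(n\omega,|x|)\ge c_1\frac{W^2}{\Omega^2}\min(|x|,\Omega),
$$

with an absolute constant $c_1>0$. For $\alpha\le1$ this follows from $J_1^2(\alpha)\ge\alpha^2/6$. For $\alpha\ge1$ we use the second and fourth moments of $n$, which are $\alpha^2/2$ and $3\alpha^4/8+\alpha^2/2$. By the Paley–Zygmund inequality, the terms with $n>\alpha/2$ then have total weight at least $1/28$.

The second moment also gives $\Phi(x)\le W^2/16|x|$ and $\Phi(0)\le CW^2/\Omega$. The height of the peak is thus of order $W^2/\Omega$, and the relative error in (20) is $O\big((\Omega/E_F)\ln(E_F/\Omega)\big)$.

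For $|x|>\Lambda\Omega$, with $\Lambda$ a large constant, these bounds give $\Delta J(x)<\Delta J(0)$. For $|x|\le\Lambda\Omega$, both $G$ and $W$ differ from their values at $x=0$ by a relative amount $O(\Omega/E_F)$. Freezing $G$ changes $\Delta J/G$ by $O(W^2/E_F)$. Since $|J_0'(\xi)|\le\min(1,|\xi|/2)$, freezing $W$ changes $\langle f_s\rangle$ by $O(W^2|s|/E_F)$, which is within the error in (18). Comparing the lower bound on $\Phi(0)-\Phi(x)$ with the error in (20), we conclude that the maximum of $\Delta J$ over $E_F/2\le E_r\le2E_F$ obeys

$$
|x_{\rm peak}|\le C\,\frac{\Omega^2}{E_F}\ln\frac{E_F}{\Omega}. \tag{21}
$$

The peak has a width of order $\Omega$, but it has no displacement of that order. This holds for one photon or for arbitrarily many, and for a uniform or a screened field.

The threshold does move. For $\alpha\ll1$, the leading term of $\Phi$ starts at $x=-\omega$. For $\alpha\to\infty$ we have $J_0(2\alpha\sin(s/2\alpha))\to J_0(s)$ with bounded second moments. Hence $\Phi/W$ tends to $\langle(\cos\omega t-|x|/W)_+\rangle$, which starts at $x=-W$. In a uniform field $W=F\sqrt{L^2+k_F^2/\omega^2}$ at the dark threshold, where $k_F=\sqrt{2E_F}$. This depends on the frequency.

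The multiphoton limit can also be taken without assuming $W\ll E_F$. Let $\omega\to0$ at fixed $u$, $V_1$ and $E_r$, with $\delta>0$. For nonreal $\zeta$ and $f=(q-\zeta)^{-1}$, Eq. (6) gives

$$
(k-\zeta)^{-1}a=R[fg]-(k-\zeta)^{-1}R[Df].
$$

By (4) and (10), $\langle a,(k-\zeta)^{-1}a\rangle=\langle w/(q-\zeta)\rangle+O(\omega)$ and $\|a\|^2=\langle w\rangle+O(\omega)$. Convergence of these Stieltjes transforms implies that $\sum_n|a_n|^2S(k_n)\to\langle wS(q)\rangle$ for every bounded continuous $S$. Thus

$$
J\to\frac1\pi\,\frac{\Gamma_R\lambda^2}{\Gamma_R+\lambda^2\langle w\rangle}\,\big\langle w\,(E_F-q^2/2)_+\big\rangle . \tag{22}
$$

The limit is positive exactly when $q_-<k_F$. When $q_->k_F$, Eq. (11) with $k_*=k_F$ shows that $J=O(\omega^2)$. For $u<k_F$, the threshold is therefore $E_r=\max_t[(k_F+A)^2/2-V]$.

In a uniform field $V_1=u\omega L$ vanishes in this limit. In ordinary units, with $v_F$ the Fermi velocity, our third result is

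$$
E_r^{\rm th}-E_F=
\begin{cases}
\dfrac{eFv_F}{\omega}+\dfrac{e^2F^2}{2m\omega^2}, & \text{uniform field},\\[3mm]
V_1, & \text{screened emitter}.
\end{cases} \tag{23}
$$

Reference [4] argued that, at fixed $F$, the larger number of sidebands at lower frequency makes up for the smaller photon energy. Equation (23) shows that it more than makes up for it. The number of sidebands grows as $\omega^{-2}$, so the threshold shift grows at least as $\omega^{-1}$.

The same limit gives the rest of the curve in a uniform field. Taking $\lambda$ and $\Gamma_R$ constant and $u<k_F/2$, we have $\Delta J=Gh(\kappa)$ for $\kappa>2u$, where

$$
h(\kappa)=
\begin{cases}
\tfrac12\big\langle(k_F^2-q^2)_+\big\rangle, & \kappa\ge k_F,\\[1mm]
\tfrac12\big\langle(q^2-k_F^2)_+\big\rangle-U_p, & \kappa\le k_F,
\end{cases}
\qquad q=\kappa-A . \tag{24}
$$

Below $k_F$, both $G$ and $h$ increase wherever $h>0$. Above $k_F$ we have $q>k_F/2$, so $(k_F^2-q^2)/2<\kappa q$. Hence $-h'>h/\kappa$ wherever $h>0$, while $G'/G\le1/\kappa$, and $\Delta J$ decreases.

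The maximum therefore lies exactly at the dark threshold, even at finite amplitude, and its height is $G(k_Fu/\pi-U_p/2)$. At higher bias, for $2u<\kappa<k_F-u$, Eq. (24) gives the plateau $\Delta J=-GU_p$. A weak negative contribution at higher bias was reported in Ref. [4]. In this limit it measures the ponderomotive energy of the emitter electrons.

To illustrate the scales, we take the parameters of Ref. [4]: $F=4\times10^5$ V/m, a density of $10^{18}$ cm$^{-3}$, and 50 Å layers. With $m=0.067m_0$, these give $E_F\approx54$ meV and $L=7.5$ nm. Then $W\approx11$ meV at $\hbar\omega=13.6$ meV, where $\alpha\approx0.8$, and $W\approx34$ meV at $\hbar\omega=4.2$ meV, where $\alpha\approx8$. The two values of $W$ differ by a factor of three. These figures are only indicative, since our constants are conservative. With $V_1=0$, the relative bound (14) is about 0.06 in the first case and 0.6 in the second.

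These results also limit what the two observed features can establish. A fixed peak is not a signature of quantum response. Heating alone, at fixed chemical potential, gives $\Delta J=Gk_BT\ln(1+e^{-|x|/k_BT})$, which peaks at the same place. A frequency-independent threshold does arise when $V_1$ is much larger than both $\omega$ and $k_Fu$. In that regime, however, $\Phi$ tends to the classical rectification curve, as it does for other tunnel junctions [16], although the level is much narrower than the photon energy. The specifically quantum feature of (5) is its sequence of corners, spaced by $\hbar\omega$, with changes of slope proportional to $\Gamma_n$.

In conclusion, we have obtained the satellite intensities and the photoassisted current of a narrow resonance with proved error bounds, including the mixing of wave numbers to all orders. The main peak of $\Delta J$ stays at the dark threshold for any number of photons. The multiphoton threshold in a uniform field depends on the frequency through the quiver velocity. Within this model, a frequency-independent threshold points to a large ac voltage across the barrier with little field in the emitter. Our proofs do not cover broad resonances, scattering, or quiver velocities above half the speed at resonance, and we have not fitted the experimental data.
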